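\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Inf}{\mathrm{Inf}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Covering constraints of any arity by linear orders or phylogenetic trees: two versus any constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordering predicate lists the relative orders allowed for a tuple of variables, and a tree predicate lists the rooted binary trees that the tuple may induce. The covering number of a set of such constraints is the least number of linear orders, or phylogenetic trees, such that every constraint is satisfied by one of them. We prove a dichotomy for all non-empty predicates of all arities. Either every instance is covered by an arbitrary order (or caterpillar) together with its reversal, or, for every constant $c$, it is NP-hard to distinguish covering number at most~2 from covering number greater than~$c$. So the covering number is either trivially bounded or NP-hard to approximate within any constant factor. In particular, given rooted triplets that are displayed by two caterpillars, it is NP-hard to display them by any constant number of trees. We then show that for betweenness, three further ternary predicates and quartets, the same holds when a single order or tree satisfies the whole instance. The reductions start from the recent 4-to-1 games theorem of Fei, Minzer and Wang.
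\end{abstract}

\section{Introduction}

An \emph{ordering} constraint satisfaction problem (CSP) of arity $r$ is given by a set $\Pi$ of permutations of $\{1,\ldots,r\}$. The input is a collection of $r$-tuples of variables, and a linear order satisfies a tuple if it arranges the tuple according to a member of $\Pi$. Betweenness, where $\Pi=\{123,321\}$, is a familiar example. In a \emph{phylogenetic} CSP the variables are the leaves of a binary tree, and $\Pi$ lists the trees that a tuple may induce. Rooted triplets \cite{aho} and quartets \cite{steel} are constraints of this kind. It is known for which of these problems one can efficiently decide whether a single order or tree satisfies all constraints \cite{bjp,bk,gm}. The hardness of satisfying as many constraints as possible has also been determined, by reductions from unique games \cite{cm,ghmrc}.

When the data reflect several histories, it is natural to ask for the \emph{covering number}: the least number of orders or trees such that each constraint is satisfied by at least one. Linz, St.~John and Semple \cite{lss} proved that it is NP-complete to decide whether a set of triplets is covered by $k=2$ trees, and conjectured the same for every $k\geq2$. Van Iersel, Kelk, Leki\'c and Linz \cite{ikll} settled $k=3$. They also showed that six of the eleven ternary ordering CSPs are NP-complete on two orders and that the other five are trivial, and conjectured that the six remain hard on more orders. These results concern the exact optimum. They leave open, for example, whether triplets that come from two trees can efficiently be covered by ten. Covering numbers over finite domains were introduced by Guruswami, H{\aa}stad and Sudan \cite{ghs} and studied in \cite{bhv,dk}.

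In this article we determine, for every ordering or tree predicate of every arity, whether the covering number can be approximated within a constant factor. Some predicates are always satisfied by one of an order and its reversal (for trees, a caterpillar and its reversal). We call these \emph{reversal-complete}. We prove that for \emph{every} other non-empty predicate, and every constant $c$, it is NP-hard to distinguish covering number at most~2 from covering number greater than~$c$ (Corollary~\ref{cor:main}). This holds even when one of the two orders or trees satisfies 99\% of the constraints. The conjectures above are the special case of arity three with no gap.

The number two cannot be lowered in general, since compatibility of triplets with one tree is decidable in polynomial time \cite{aho}. It can be lowered for quartets and for four of the ternary ordering CSPs: here we show that it is NP-hard to cover even a \emph{satisfiable} instance by a constant number of trees or orders. The results are summarized in Table~\ref{tab:summary}.

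All our reductions have the same form. The variables are the vertices of a digraph, and a constraint consists of the vertices at $r$ prescribed positions along a walk. If the digraph has large chromatic number, then any $c$ orders are simultaneously monotone along some walk, and any $c$ trees are simultaneously caterpillars along some walk. This violates a constraint. If instead the digraph has a nearly periodic labeling, then the residues of the positions modulo the period can encode any desired order or tree. The encoding fails only occasionally, and we arrange that two orders or trees never fail together.

The digraphs are supplied by an auxiliary theorem, proved in the appendix. Its proof combines the coloring reduction of Dinur, Mossel and Regev \cite{dmr}, an additive construction of Haight \cite{haight}, Krieger's marker method \cite{krieger}, and iterated arc digraphs, which were used for coloring hardness in \cite{gs,kowz}. Two results are used without proof: an inequality from \cite{dmr}, and the NP-hardness of 4-to-1 games with perfect completeness, proved in a recent preprint of Fei, Minzer and Wang \cite{fmw}. All our hardness results depend on the latter.

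\begin{table}
\begin{center}
\begin{tabular}{l l c c c}
 & & earlier & $1$ vs.\ $c$ & $k$ vs.\ $c$\\ \hline
$\Pi_0$ & 123 & 2 & P & NP-hard\\
$\Pi_1$ & 123, 132 & 2, 3 & P & NP-hard\\
$\Pi_4$ & 123, 231 & 1, 2 & NP-hard & NP-hard\\
$\Pi_5$ (betweenness) & 123, 321 & 1, 2 & NP-hard & NP-hard\\
$\Pi_6$ & 123, 132, 231 & 1, 2 & NP-hard & NP-hard\\
$\Pi_9$ (non-betweenness) & $S_3\setminus\{123,321\}$ & 1, 2 & NP-hard & NP-hard\\
rooted triplets & $23|1$ & 2, 3 & P & NP-hard\\
quartets & $12|34$ & 1 & NP-hard & NP-hard\\ \hline
\multicolumn{2}{l}{reversal-complete, any arity} & & trivial & trivial\\
\multicolumn{2}{l}{all other non-empty predicates} & & varies & NP-hard
\end{tabular}
\caption{Distinguishing covering number at most $1$, or at most $k$, from covering number greater than $c$, for constants $c\geq k\geq2$. The column ``earlier'' gives the numbers of orders or trees for which the exact problem is shown NP-complete in \cite{gm,ikll,lss,steel}. The numbering follows \cite{ikll}. The five ternary problems not shown are reversal-complete.}
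\label{tab:summary}
\end{center}
\end{table}

\section{Preliminaries}

We first define the two families of problems, and then describe the digraphs from which we reduce. Throughout, $[n]=\{1,\ldots,n\}$.

\subsection{Ordering constraint satisfaction problems}

An \emph{ordering predicate} is a subset $\Pi$ of the symmetric group $S_r$. An \emph{instance} $\cI=(V,\cC)$ has a finite set $V$ of variables and a set $\cC$ of \emph{constraints}, which are $r$-tuples of distinct variables. A constraint $(x_1,\ldots,x_r)$ has \emph{pattern} $\pi$ in a linear ordering $\alpha$ of $V$ if $\alpha(x_{\pi(1)})<\cdots<\alpha(x_{\pi(r)})$. It is \emph{satisfied} by $\alpha$ if this pattern lies in $\Pi$. We write $\bar\alpha$ and $\bar\pi$ for reversals, so that $\bar\pi(i)=\pi(r+1-i)$. The predicate $\Pi$ is \emph{reversal-complete} if it contains $\pi$ or $\bar\pi$ for every $\pi\in S_r$.

The \emph{covering number} of $\cI$ is the least number of linear orderings such that each constraint is satisfied by at least one of them. For constants $1\leq k\leq c$, we study the following problem.

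\medskip
\noindent $(k,c)$-$\Pi$

\noindent{\bf Instance.} An instance whose covering number is either at most $k$ or greater than $c$.

\noindent{\bf Question.} Is the covering number at most $k$?
\medskip

\noindent The problem $(k,k)$-$\Pi$ is the problem $k$-$\Pi$ of \cite{ikll}. When we say that it is NP-hard to distinguish two cases, we mean that a polynomial-time reduction maps satisfiable 3-CNF formulas to the first case and unsatisfiable ones to the second.

\subsection{Phylogenetics background}

Unless stated otherwise, a \emph{tree} on $V$ is a rooted binary tree whose leaves are bijectively labeled by $V$. A \emph{cluster} is the set of leaves below a vertex, and $\lca(u,v)$ is the lowest common ancestor of $u$ and $v$. The \emph{shape} of $(x_1,\ldots,x_r)$ in a tree $T$ is obtained by restricting $T$ to these leaves, suppressing vertices with one child, and renaming $x_j$ as $j$. A \emph{tree predicate} is a set $\Pi$ of trees on $[r]$, and $T$ satisfies a constraint if its shape lies in $\Pi$. The covering number and the problem $(k,c)$-$\Pi$ are defined as before, with trees in place of orderings. Predicates on unrooted trees, such as the quartet $12|34$, are the tree predicates that are invariant under moving the root.

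For a linear ordering $\alpha$, the \emph{caterpillar} $\Cat(\alpha)$ is the tree whose clusters are the singletons and the non-empty final segments of $\alpha$. For example, $\Cat(123)$ is the rooted triplet $23|1$. A constraint with pattern $\pi$ in $\alpha$ has shape $\Cat(\pi)$ in $\Cat(\alpha)$. A tree predicate is \emph{reversal-complete} if it contains $\Cat(\pi)$ or $\Cat(\bar\pi)$ for every $\pi\in S_r$. The next observation is immediate.

\begin{observation}\label{obs:trivial}
If $\Pi$ is reversal-complete and $\alpha$ is any linear ordering of the variables, then every instance is covered by $\alpha$ and $\bar\alpha$, or by $\Cat(\alpha)$ and $\Cat(\bar\alpha)$, respectively.
\end{observation}

\subsection{Digraphs labeled by two words}

Walks in a digraph are directed, and their length is their number of arcs. The chromatic number $\chi(D)$ is the least number of vertex colors such that the ends of every arc differ in color; it is infinite if $D$ has a loop. An \emph{$N$-level digraph} is a digraph together with a function $\lambda:V(D)\to[N]$ that strictly increases along arcs. Note that a walk in such a digraph never repeats a vertex.

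Let $U$ and $W$ be non-empty words. A \emph{$(U,W)$-labeling} of $D$ assigns a letter to each vertex so that the letters along every walk form a factor (a block of consecutive letters) of some concatenation of copies of $U$ and $W$.

\begin{theorem}\label{t:source}
Fix an integer $K\geq1$ and words $U$ and $W$ of coprime lengths. Given a $(K+1)$-level digraph $D$, it is NP-hard to distinguish the case that $D$ has a $(U,W)$-labeling from the case that $\chi(D)>K$.
\end{theorem}

\begin{proof}
See the appendix.
\end{proof}

\section{Instances built from walks}\label{sec:walks}

Let $t=(t_1,\ldots,t_r)$ be a tuple of distinct non-negative integers with maximum $M$, and let $D$ be an $N$-level digraph. The instance $\cI(D,t)$ has variable set $V(D)$ and, for every walk $v_0,v_1,\ldots,v_M$ in $D$, the constraint
$$(v_{t_1},v_{t_2},\ldots,v_{t_r}).$$
For fixed $t$ it can be constructed in polynomial time. In this section we show that, when $\chi(D)$ is large, a few orderings or trees must all treat some constraint in one of two specific ways.

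The \emph{arc digraph} $\partial D$ has the arcs of $D$ as its vertices, with an arc from $(u,v)$ to $(v,w)$ for every walk $u,v,w$. We need two standard facts. The first is due to Harner and Entringer \cite{he}, and the second is the usual Gallai--Roy argument.

\begin{lemma}\label{l:standard}
Let $D$ be a digraph.
\begin{itemize}
\item[(i)] $\chi(D)\leq 2^{\chi(\partial D)}$.
\item[(ii)] If the arcs of $D$ are colored with $n$ colors and $\chi(D)>M^n$, then some walk of length $M$ is monochromatic.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), color $\partial D$ properly and assign to each vertex of $D$ the set of colors of its outgoing arcs. The color of an arc $(u,v)$ lies in the set of $u$ but not in that of $v$.

For (ii), assume that there is no such walk. Assign to each vertex the vector in $\{0,\ldots,M-1\}^n$ that records, for each color, the length of a longest walk of that color starting there. The two ends of an arc differ in the coordinate of its color, so $\chi(D)\leq M^n$.
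\end{proof}

Set $K(c,M)=2^{M^{4^c}}$.

\begin{lemma}\label{l:monotone}
Let $\sigma\in S_r$ be the permutation with $t_{\sigma(1)}<\cdots<t_{\sigma(r)}=M$, and let $D$ be an $N$-level digraph with $\chi(D)>K(c,M)$.
\begin{itemize}
\item[(i)] For any $c$ linear orderings of $V(D)$, some constraint of $\cI(D,t)$ has pattern $\sigma$ or $\bar\sigma$ in each of them.
\item[(ii)] For any $c$ trees on $V(D)$, some constraint of $\cI(D,t)$ has shape $\Cat(\sigma)$ or $\Cat(\bar\sigma)$ in each of them.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), color each arc $(u,v)$ by the set of orderings in which $u$ precedes $v$. Since $\chi(D)>M^{2^c}$, there is a monochromatic walk of length $M$. It is increasing or decreasing in each ordering, so its constraint is as required.

For (ii), designate a left and a right child at each internal vertex of each tree. Color an arc of $\partial D$, that is, a walk $u,v,w$, by recording two bits for each tree:
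\begin{itemize}
\item whether $u$ lies in the left subtree of $\lca(u,v)$, and
\item whether $\lca(v,w)$ is a proper ancestor of $\lca(u,v)$.
\end{itemize}
There are at most $4^c$ colors, and $\chi(\partial D)>M^{4^c}$ by Lemma~\ref{l:standard}(i). By Lemma~\ref{l:standard}(ii), $D$ has a walk $v_0,\ldots,v_{M+1}$ such that the triples $v_i,v_{i+1},v_{i+2}$ with $0\leq i<M$ all have the same color.

Fix one of the trees, and put $z_i=\lca(v_i,v_{i+1})$ for $0\leq i<M$. Consecutive vertices $z_i$ and $z_{i+1}$ are both ancestors of $v_{i+1}$. They are distinct because the first bit is constant, so that $v_{i+1}$ lies to the left of one of them and to the right of the other. As the second bit is also constant, the sequence $z_0,\ldots,z_{M-1}$ moves strictly towards the root or strictly away from it.

Suppose that it moves towards the root. Then $v_0,\ldots,v_{i+1}$ lie below $z_i$. For $i+2\leq j\leq M$, the leaf $v_j$ does not lie below $z_{j-2}$, since $v_{j-1}$ does and $\lca(v_{j-1},v_j)$ is strictly higher. Hence $v_j$ does not lie below $z_i$. Thus every initial segment of $v_0,\ldots,v_M$ is a cluster of the restriction to these leaves, and this restriction is $\Cat(v_M,\ldots,v_0)$. In the other case it is $\Cat(v_0,\ldots,v_M)$, by symmetry. Restricting further to $v_{t_1},\ldots,v_{t_r}$ proves (ii).
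\end{proof}

\section{Hardness results for linear orderings in every arity}\label{sec:orders}

Lemma~\ref{l:monotone} depends on the relative order of the entries of $t$ but not on their residues. We now use the residues to encode an allowed pattern.

\begin{theorem}\label{t:orders}
Let $\Pi$ be a non-empty ordering predicate that is not reversal-complete, and let $q,c\geq2$. It is NP-hard to distinguish the following two cases.
\begin{itemize}
\item[(a)] There are $q$ linear orderings such that each constraint is satisfied by all but at most one of them.
\item[(b)] The covering number is greater than $c$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\pi\in\Pi$, and choose $\sigma\in S_r$ with $\sigma,\bar\sigma\notin\Pi$. Set
$$P=qr,\qquad b_j=\pi^{-1}(j),\qquad t_j=\sigma^{-1}(j)P+b_j\qquad(j\in[r]).$$
As $1\leq b_j<P$, we have $t_{\sigma(1)}<\cdots<t_{\sigma(r)}=M$. Take an integer $s>M$ with $s\equiv-1\pmod P$, and define two words over $\ZZ_{Ps}$ by
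$$U=\big(0,s,2s,\ldots,(P-1)s\big),\qquad W=\big(0,s+1,2(s+1),\ldots,(s-1)(s+1)\big).$$
Their lengths $P$ and $s$ are coprime. Both $Ps$ and $s(s+1)$ vanish in $\ZZ_{Ps}$, so in any concatenation of $U$ and $W$ each letter is the previous letter plus $s$ or plus $s+1$. We apply Theorem~\ref{t:source} with these words and $K=K(c,M)$, and map $D$ to $\cI(D,t)$.

First, suppose that $D$ has a $(U,W)$-labeling $h$. For $0\leq i<q$, let $\alpha_i$ sort the vertices by the least non-negative residue of $h(v)-irs$ modulo $Ps$, with ties broken arbitrarily. Consider a walk $v_0,\ldots,v_M$. There are integers $e_j$ with $0\leq e_j\leq t_j<s$ such that
$$h(v_{t_j})=h(v_0)+t_js+e_j=h(v_0)+b_js+e_j\quad\text{in }\ZZ_{Ps}.$$
Hence these $r$ labels lie in the cyclic interval
$$J=\big(h(v_0)+s,\ h(v_0)+s+1,\ \ldots,\ h(v_0)+(r+1)s-1\big),$$
where they appear in the order of the numbers $b_j$. The interval has $rs$ elements and $Ps=q\cdot rs$, so it contains exactly one of the $q$ residues $irs$. For every other $i$, the sorting key of $\alpha_i$ increases along $J$, and the constraint has pattern $\pi$ in $\alpha_i$. Thus (a) holds.

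Second, suppose that $\chi(D)>K$. By Lemma~\ref{l:monotone}(i), for any $c$ orderings some constraint has pattern $\sigma$ or $\bar\sigma$ in each of them. None of the orderings satisfies it, so (b) holds.
\end{proof}

\section{An extension to phylogenetic trees}\label{sec:trees}

A tree predicate need not contain a caterpillar, so a different encoding is required. We use a tree on $\ZZ_P$ that is invariant under translation. It needs exact residues, and we therefore concentrate the errors of each tree at a few positions.

\begin{theorem}\label{t:trees}
Let $\Pi$ be a non-empty tree predicate that is not reversal-complete, and let $q,c\geq2$. It is NP-hard to distinguish the following two cases.
\begin{itemize}
\item[(a)] There are $q$ trees such that each constraint is satisfied by all but at most one of them.
\item[(b)] The covering number is greater than $c$.
\end{itemize}
\end{theorem}

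\begin{proof}
Choose $S\in\Pi$, and choose $\sigma\in S_r$ with $\Cat(\sigma),\Cat(\bar\sigma)\notin\Pi$. Let $P=2^r$, and let $B$ be the tree on $\ZZ_P$ whose clusters are the residue classes modulo $2^i$ for $0\leq i\leq r$. Record the left and right turns from the root of $S$ to its leaf $j$ as a binary string, padded with zeros to length $r$. Let $b_j\in\{0,\ldots,P-1\}$ have these binary digits, least significant first. Then $(b_1,\ldots,b_r)$ has shape $S$ in $B$. Since translations permute the clusters of $B$,
\begin{equation}\label{eq:shape}
(z+b_1,\ldots,z+b_r)\text{ has shape $S$ in $B$ for every }z\in\ZZ_P.
\end{equation}
Set $t_j=\sigma^{-1}(j)P+b_j$, so that $t_{\sigma(1)}<\cdots<t_{\sigma(r)}=M$. Let $L=M+1$ and $Q=(q+1)L$, and define two words of coprime lengths, whose letters are pairs, by
$$U=(Q,0)(Q,1)\cdots(Q,Q-1),\qquad W=(Q+1,0)(Q+1,1)\cdots(Q+1,Q).$$
We apply Theorem~\ref{t:source} with these words and $K=K(c,M)$, and map $D$ to $\cI(D,t)$.

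First, suppose that $D$ has a $(U,W)$-labeling. For $i\in[q]$ and a vertex $v$ with letter $(\ell,n)$, define $\kappa_i(v)\in\ZZ_P$ by
$$\kappa_i(v)=\begin{cases}n&\text{if }n<iL,\\ n-\ell&\text{if }n\geq iL.\end{cases}$$
The last letter of either word has value $-1$, and the first has value $0$. Hence $\kappa_i$ increases by one along every arc, except possibly when the head of the arc has $n=iL$. Obtain $T_i$ from $B$ by replacing each leaf $z$ with an arbitrary tree on $\kappa_i^{-1}(z)$. If this set is empty we delete the leaf, and finally we restrict to $V(D)$.

In a concatenation of $U$ and $W$, letters with $n\in\{L,2L,\ldots,qL\}$ are at least $L$ positions apart. A walk $v_0,\ldots,v_M$ therefore contains at most one of them. So, for all but at most one $i$, we have
$$\kappa_i(v_{t_j})=\kappa_i(v_0)+t_j=\kappa_i(v_0)+b_j\quad\text{for all }j\in[r].$$
These $r$ values are distinct, and by \eqref{eq:shape} the constraint has shape $S$ in $T_i$. Thus (a) holds.

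Second, suppose that $\chi(D)>K$. Then (b) follows from Lemma~\ref{l:monotone}(ii) and the choice of $\sigma$.
\end{proof}

In case (a) of either theorem, any two of the $q$ orderings or trees cover the instance. By averaging, one of them satisfies a fraction at least $1-1/q$ of the constraints. Together with Observation~\ref{obs:trivial}, this gives our main result.

\begin{corollary}\label{cor:main}
Let $\Pi$ be a non-empty ordering or tree predicate of any arity.
\begin{itemize}
\item[(i)] If $\Pi$ is reversal-complete, then every instance has covering number at most $2$.
\item[(ii)] Otherwise, $(k,c)$-$\Pi$ is NP-hard for all $c\geq k\geq2$. In particular, $k$-$\Pi$ is NP-complete for every $k\geq2$, and the covering number is NP-hard to approximate within any constant factor.
\end{itemize}
\end{corollary}

The dichotomy extends to instances that mix predicates from a fixed finite set of non-empty ordering predicates, or of tree predicates. If all are reversal-complete, Observation~\ref{obs:trivial} still applies. Otherwise one of them is already hard. For triplets, the two halves of our argument can be combined as follows.

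\begin{corollary}\label{cor:triplets}
For every $c\geq2$, it is NP-hard to distinguish sets of rooted triplets that are covered by two caterpillars from sets that are not covered by any $c$ trees.
\end{corollary}

\begin{proof}
Use the reduction of Theorem~\ref{t:orders} with $q=2$, $\pi=123$ and $\sigma=213$, and read a constraint $(x_1,x_2,x_3)$ as the triplet $x_2x_3|x_1$. In the first case, $\Cat(\alpha_0)$ and $\Cat(\alpha_1)$ cover the triplets. In the second, Lemma~\ref{l:monotone}(ii) applies, and $\Cat(213)=13|2$ and $\Cat(312)=12|3$ both differ from $23|1$.
\end{proof}

\section{Instances that one ordering or one tree satisfies}\label{sec:one}

For $\Pi_0$, $\Pi_1$ and rooted triplets, covering number~1 can be recognized in polynomial time \cite{aho,gm}. We now show that the other named problems of Table~\ref{tab:summary} are hard to cover even when they are satisfiable. In each proof we apply Theorem~\ref{t:source} with $K=K(c,3)$ and map $D$ to $\cI(D,t)$, for a tuple $t$ with maximum~3. The first two proofs also use the levels $\lambda$.

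\begin{theorem}\label{t:betweenness}
For $i\in\{5,6,9\}$ and every $c\geq1$, the problem $(1,c)$-$\Pi_i$ is NP-hard.
\end{theorem}

\begin{proof}
Take $U=31$ and $W=312$. Let $t=(2,0,3)$ for $\Pi_5$, let $t=(2,3,0)$ for $\Pi_6$, and let $t=(0,2,3)$ for $\Pi_9$. In all three cases, the constraint of a walk $v_0,v_1,v_2,v_3$ is satisfied if $v_0$ lies between $v_2$ and $v_3$, and is violated if $v_2$ lies between $v_0$ and $v_3$.

First, suppose that $D$ has a $(U,W)$-labeling. List the vertices labeled~1 by decreasing level, then those labeled~2 by increasing level, and then those labeled~3 by increasing level. The factors of length four, and the resulting positions of $v_2$ and $v_3$ relative to $v_0$, are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
 & 3131 & 3123 & 1313 & 1312 & 1231 & 2313 & 2312\\ \hline
$v_2$ & after & before & before & before & after & before & before\\
$v_3$ & before & after & after & after & before & after & after
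\end{tabular}
\end{center}
So $v_0$ always lies between $v_2$ and $v_3$, and this ordering satisfies all constraints.

Second, suppose that $\chi(D)>K$. By Lemma~\ref{l:monotone}(i), for any $c$ orderings there is a walk for which $v_2$ lies between $v_0$ and $v_3$ in all of them.
\end{proof}

\begin{theorem}\label{t:pi4}
For every $c\geq1$, the problem $(1,c)$-$\Pi_4$ is NP-hard.
\end{theorem}

\begin{proof}
Let $t=(1,0,3)$. The constraint of a walk is satisfied precisely if $v_0$ precedes $v_3$ and $v_1$ is not between them. Our letters are functions $[K+1]\to\{0,\ldots,4\}$, and we identify an integer with the constant function. Consider the rows
$$(1,2,3),\quad(1,0,3),\quad(4,0,3),\quad(4,0,2),\quad(3,0,2),\quad(3,1,2).$$
Each row has distinct entries, and each step changes a single entry from some $x$ to some $y$. In every step, the cyclically next entry lies outside the closed interval between $x$ and $y$, and the cyclically previous entry differs from $x$ and $y$. When $y<x$, insert $K$ intermediate rows in which the changing entry is successively $g_1,\ldots,g_K$, where $g_s(i)=y$ for $i\leq s$ and $g_s(i)=x$ for $i>s$. Put $g_0=x$ and $g_{K+1}=y$, and note that
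\begin{equation}\label{eq:slide}
g_s(i)\leq g_{s+1}(j)\quad\text{whenever }i<j.
\end{equation}
Let $U=123$, and let $W$ consist of all the rows in order, followed by the letter $3$. Then $|W|\equiv1\pmod3$, so the lengths are coprime.

We claim that, for every factor $f_0f_1f_2f_3$ of a concatenation of $U$ and $W$, and all $i<j$,
\begin{equation}\label{eq:avoid}
f_0(i)\leq f_3(j),\quad\text{and $f_1$ takes no value in }[f_0(i),f_3(j)].
\end{equation}
A factor that starts in $U$, or in the last four letters of $W$, is $1231$, $2312$ or $3123$, and \eqref{eq:avoid} is clear. Otherwise, $f_0$ and $f_3$ occupy the same position in consecutive rows of $W$, and $f_1$ occupies the cyclically next position in one of these rows. If $f_0$ and $f_3$ are in the changing position, the inequality follows from $x<y$ or from \eqref{eq:slide}, and $f_1$ is a constant outside the interval between $x$ and $y$. If not, then $f_0=f_3$ is a constant that $f_1$ does not take as a value. This proves the claim.

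First, suppose that $D$ has a $(U,W)$-labeling. Sort the vertices lexicographically by $(f(\lambda(v)),\lambda(v))$, where $f$ is the letter of $v$. Since $\lambda(v_0)<\lambda(v_3)$ on every walk, \eqref{eq:avoid} shows that all constraints are satisfied.

Second, suppose that $\chi(D)>K$. By Lemma~\ref{l:monotone}(i), for any $c$ orderings there is a walk for which $v_1$ lies between $v_0$ and $v_3$ in all of them.
\end{proof}

We end the section by strengthening Steel's theorem \cite{steel} that quartet compatibility is NP-complete.

\begin{theorem}\label{t:quartets}
For every $c\geq1$, it is NP-hard to distinguish sets of quartets that are displayed by one unrooted binary tree from sets that are not covered by any $c$ such trees.
\end{theorem}

\begin{proof}
Take $U=12$, $W=121313232$ and $t=(0,2,1,3)$, so that each walk gives the quartet $v_0v_2|v_1v_3$.

First, suppose that $D$ has a $(U,W)$-labeling. Take any unrooted binary tree in which the vertices with each given label form a pendant subtree. The factors of length four are
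$$1212,\ 2121,\ 1213,\ 2131,\ 1313,\ 3132,\ 1323,\ 3232,\ 2321,\ 3212.$$
In each of them, some letter occupies exactly the first and third positions or exactly the second and fourth. Hence an edge separates $\{v_0,v_2\}$ from $\{v_1,v_3\}$, and every quartet is displayed.

Second, suppose that $\chi(D)>K$. Given $c$ unrooted trees, root them arbitrarily. By Lemma~\ref{l:monotone}(ii), there is a walk for which they all display $v_0v_1|v_2v_3$, so its quartet is not covered.
\end{proof}

\section{Open problems}

Corollary~\ref{cor:main} settles $(k,c)$-$\Pi$ for all $k\geq2$, but for $k=1$ we have treated only the ternary ordering predicates, triplets and quartets. It would be interesting to characterize, in every arity, the predicates whose satisfiable instances can efficiently be covered by a constant number of orders or trees.

Our gaps are arbitrarily large constants. Every set of triplets on $n$ taxa is covered by $O(\log\log n)$ trees \cite{atkins}, and one may ask whether hardness persists up to this order of magnitude. We also do not know whether Corollary~\ref{cor:main} can be proved without $d$-to-1 games. Finally, we have not resolved the question from \cite{ikll} of whether the set of all triplets on $n$ taxa always needs as many trees as caterpillars.

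\appendix

\section{Proof of Theorem~\ref{t:source}}

We first construct digraphs that either have large chromatic number or map to a Cayley digraph without short directed cycles. We then use this map to cut every walk into long pieces, which can be filled with copies of $U$ and $W$.

\subsection{An additive lemma}

The following lemma is essentially Haight's theorem \cite{haight}, which was used in \cite{ahlnvw} to build digraphs of large girth in which every small set is dominated. We include a short proof modeled on that of Ruzsa \cite{ruzsa}.

\begin{lemma}\label{l:haight}
For all $\ell,p\geq1$, there are an integer $m$ and a set $Y\subseteq\ZZ_m$ such that
\begin{itemize}
\item[(i)] every set of at most $\ell$ residues has a translate contained in $Y$, and
\item[(ii)] for $1\leq j\leq p$, no sum of $j$ elements of $Y$, repetitions allowed, is zero.
\end{itemize}
\end{lemma}

\begin{proof}
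We define groups $G_0,\ldots,G_p$ and maps $y_k:G_k^\ell\to G_k$, starting with $G_0=\{0\}$. Given $G_k$, choose for every function $\mu:G_k^\ell\to\{0,\ldots,p\}^\ell$ a prime $P_\mu>p$ not used before, and let $G_{k+1}=G_k\times\prod_\mu\ZZ_{P_\mu}$.

Let $S=(S_1,\ldots,S_\ell)\in G_{k+1}^\ell$. Write $S'$ for its projection to $G_k^\ell$, and $S_{i,\mu}$ for the $\mu$-coordinate of $S_i$. The $G_k$-component of $y_{k+1}(S)$ is defined to be $y_k(S')$. To define its $\mu$-coordinate, put $(n_1,\ldots,n_\ell)=\mu(S')$ and $n=\sum_in_i$, and take
$$1-n^{-1}\sum_in_iS_{i,\mu}\in\ZZ_{P_\mu}$$
if $1\leq n\leq p$, and $0$ otherwise. The group $G_p$ is cyclic because the primes are distinct. We identify it with $\ZZ_m$ and set
$$Y=\{S_i+y_p(S):S\in G_p^\ell,\ i\in[\ell]\}.$$
Property (i) is clear.

For (ii), consider a sum $z=\sum_{a=1}^j\big(S^a_{i_a}+y_p(S^a)\big)$ with $1\leq j\leq p$. For $0\leq k\leq p$, partition $[j]$ according to the projection of $S^a$ to $G_k^\ell$. Each of these $p+1$ partitions refines the previous one and has at most $p$ classes. Hence the partitions for $k$ and $k+1$ coincide for some $k<p$. For this $k$, let $\mu(R)_i$ be the number of indices $a$ such that $i_a=i$ and $S^a$ projects to $R\in G_k^\ell$.

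Take a class of the partition, of size $n$. Its tuples have a common projection $S$ to $G_{k+1}^\ell$, and $\mu(S')=(n_1,\ldots,n_\ell)$ has sum $n$. The class therefore contributes
$$\sum_in_iS_{i,\mu}+n\Big(1-n^{-1}\sum_in_iS_{i,\mu}\Big)=n$$
to the $\mu$-coordinate of $z$. So this coordinate equals $j$, which is non-zero modulo $P_\mu$.
\end{proof}

\subsection{A reduction from 4-to-1 games}

A \emph{4-to-1 game} consists of a bipartite multigraph with sides $X$ and $Z$ and edge multiset $E$, an integer $n$, and for each edge $e$ a map $\varphi_e:[4n]\to[n]$ whose fibers all have size four. An assignment $A$ gives values in $[4n]$ to $X$ and values in $[n]$ to $Z$. It satisfies $e=uw$, where $u\in X$, if $\varphi_e(A(u))=A(w)$. The \emph{value} of the game is the largest fraction of edges that an assignment satisfies. We may assume that no vertex is isolated.

\begin{theorem}[Fei, Minzer and Wang \cite{fmw}]\label{t:fmw}
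For every $\varepsilon>0$ there is an $n_0$ such that, for $4$-to-$1$ games with $n\leq n_0$, it is NP-hard to distinguish value $1$ from value at most $\varepsilon$.
\end{theorem}

The corresponding statement for 2-to-1 games is announced in \cite{openai}. The argument below works with any fixed fiber size.

Let $\Omega$ be a finite set with the uniform measure. A function $f:\Omega^n\to[0,1]$ has an orthogonal (Efron--Stein) decomposition $f=\sum_{S\subseteq[n]}f_S$, and its low-degree influences are
$$\Inf_i^{\leq d}(f)=\sum_{S\ni i,\ |S|\leq d}\|f_S\|_2^2.$$
We use three facts that follow directly from this formula (see \cite[Section 2]{dmr}).
\begin{itemize}
\item[(I1)] $\sum_i\Inf_i^{\leq d}(f)\leq d$.
\item[(I2)] Applying a permutation of $\Omega$ in every coordinate does not change the influences.
\item[(I3)] If the coordinates are grouped into blocks of four, and $f$ is viewed as a function of the blocks, then the degree-$d$ influence of a block is at most the sum of $\Inf_a^{\leq4d}(f)$ over its four coordinates $a$.
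\end{itemize}
The next statement is the special case of \cite[Theorem 3.1]{dmr} that we need. It follows because the Gaussian lower bound in that theorem is bounded away from zero when both means are at least $\gamma$.

\begin{theorem}[Dinur, Mossel and Regev]\label{t:dmr}
Let $\Gamma$ be a symmetric stochastic matrix indexed by $\Omega$ such that $1$ is a simple eigenvalue and $-1$ is not an eigenvalue. For every $\gamma>0$ there are $\eta>0$ and $d$ with the following property. For every $n$, if $f,g:\Omega^n\to[0,1]$ have means at least $\gamma$ and $\langle f,\Gamma^{\otimes n}g\rangle=0$, then some $i$ satisfies $\Inf_i^{\leq d}(f)\geq\eta$ and $\Inf_i^{\leq d}(g)\geq\eta$.
\end{theorem}

For $Y\subseteq\ZZ_m$, a \emph{$Y$-map} of a digraph is a function $h$ from its vertices to $\ZZ_m$ such that $h(v)-h(u)\in Y$ for every arc $(u,v)$.

\begin{lemma}\label{l:cayley}
Suppose that every set of at most $48$ residues has a translate in $Y\subseteq\ZZ_m$. For every $K_0\geq1$, it is NP-hard to distinguish digraphs that have a $Y$-map from digraphs with chromatic number greater than $K_0$.
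\end{lemma}

\begin{proof}
Let $\Omega=\ZZ_m^4$. For $z\in\Omega$, the set
$$S(z)=\{z_i-z_j+\xi:i,j\in[4],\ \xi\in\{-1,0,1\}\}$$
has at most 48 elements. Choose $y(z)$, depending only on the set $S(z)$, with $S(z)+y(z)\subseteq Y$. Put $\theta(z)=z+y(z)(1,1,1,1)$. Since $S(\theta(z))=S(z)$, we can recover $z$ from $\theta(z)$, so $\theta$ is a permutation of $\Omega$.

Let $\Gamma$ be the transition matrix that adds an independent uniform element of $\{-1,0,1\}$ to each of the four coordinates. It is symmetric and irreducible with positive diagonal, so Theorem~\ref{t:dmr} applies to it. By construction,
\begin{equation}\label{eq:support}
\Gamma(\theta(z),z')>0\quad\Longrightarrow\quad z'_i-z_j\in Y\text{ for all }i,j\in[4].
\end{equation}
Take $\eta$ and $d$ from Theorem~\ref{t:dmr} with $\gamma=1/K_0$, and set $C=16d/\eta$. We reduce from Theorem~\ref{t:fmw} with $\varepsilon<1/(K_0C^2)$.

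The digraph $D_0$ has vertices $(u,x)$ with $u\in X$ and $x\in\ZZ_m^{4n}$. There is an arc from $(u,x)$ to $(u',x')$ if there are edges $e=uw$ and $e'=u'w$, possibly equal, such that
$$x'_{a'}-x_a\in Y\quad\text{whenever }\varphi_e(a)=\varphi_{e'}(a').$$
As $m$ and $n_0$ are constants, $D_0$ can be built in polynomial time.

First, suppose that an assignment $A$ satisfies every edge. Then $h(u,x)=x_{A(u)}$ is a $Y$-map.

Second, suppose that $D_0$ is properly colored with $K_0$ colors. For $u\in X$, choose a color $\zeta_u$ that is used on at least a $1/K_0$ fraction of the vertices $(u,x)$, and let $f_u:\ZZ_m^{4n}\to\{0,1\}$ indicate these vertices. Let
$$\Lambda(u)=\{a\in[4n]:\Inf_a^{\leq4d}(f_u)\geq\eta/4\}.$$
By (I1), $|\Lambda(u)|\leq C$. We claim that, for edges $e=uw$ and $e'=u'w$ with $\zeta_u=\zeta_{u'}$,
\begin{equation}\label{eq:meet}
\varphi_e(\Lambda(u))\cap\varphi_{e'}(\Lambda(u'))\neq\emptyset.
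\end{equation}
Group the coordinates of $f_u$ by the fibers of $\varphi_e$, and those of $f_{u'}$ by the fibers of $\varphi_{e'}$, to obtain $f,g:\Omega^n\to\{0,1\}$. Let $\theta$ act on each coordinate of $\Omega^n$. If $f(z)=g(z')=1$ and $\Gamma^{\otimes n}(\theta(z),z')>0$, then \eqref{eq:support} gives an arc whose ends have the same color. Hence $\langle f\circ\theta^{-1},\Gamma^{\otimes n}g\rangle=0$. By Theorem~\ref{t:dmr} and (I2), some $b\in[n]$ has degree-$d$ influence at least $\eta$ on both $f$ and $g$. By (I3), $b$ lies in both sets in \eqref{eq:meet}, which proves the claim. Taking $e=e'$ also shows that each $\Lambda(u)$ is non-empty.

Give each edge $uw$ the color $\zeta_u$. For each $w\in Z$, fix an edge $e_w=u_ww$ of a color that is most frequent at $w$. Independently, assign to each $u\in X$ a uniform element of $\Lambda(u)$, and to each $w\in Z$ the image under $\varphi_{e_w}$ of a uniform element of $\Lambda(u_w)$. At least $|E|/K_0$ edges $uw$ have the same color as $e_w$. By \eqref{eq:meet}, each of them is satisfied with probability at least $1/C^2$. The value of the game is therefore greater than $\varepsilon$.
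\end{proof}

\subsection{Markers and levels}

\begin{proof}[Proof of Theorem~\ref{t:source}]
Let $p=|U|\cdot|W|$. As the two lengths are coprime, we can fix for each $g\geq p$ a concatenation $X_g$ of copies of $U$ and $W$ that has length $g$. Take $Y\subseteq\ZZ_m$ from Lemma~\ref{l:haight} with this $p$ and $\ell=48$.

Call a sequence in $\ZZ_m$ \emph{admissible} if all its consecutive differences lie in $Y$. Let $(\omega_n)_{n\in\ZZ}$ be admissible. By Lemma~\ref{l:haight}(ii), equal terms are more than $p$ positions apart. Following \cite{krieger}, we mark positions in rounds $a=0,\ldots,m-1$. In round $a$, we mark every $n$ with $\omega_n=a$ that is at distance at least $p$ from all positions marked in earlier rounds.

Any two marks are then at least $p$ apart, and every position is at distance less than $p$ from a mark. So consecutive marks are between $p$ and $2p-1$ apart. By induction on the rounds, whether $n$ is marked depends only on the terms within distance $mp$ of $n$. Starting at each mark, write $X_g$, where $g$ is the distance to the next mark. This produces a bi-infinite concatenation of $U$ and $W$. Its letter at position $n$ is
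$$F(\omega_{n-s},\ldots,\omega_{n+s}),\qquad s=(m+2)p,$$
for a function $F$ that does not depend on $n$ or $\omega$. Every finite admissible sequence extends to a bi-infinite one, so $F$ is defined on all admissible sequences with $2s+1$ terms.

Obtain $K_0$ from $K(K+1)^2$ by applying the map $x\mapsto2^x$ a total of $2s$ times, and let $D_0$ be an instance of the problem in Lemma~\ref{l:cayley}. Let $D_1=\partial^{2s}D_0$. Its vertices are the walks of length $2s$ in $D_0$, and each walk of length $2s+1$ gives an arc from its initial to its final subwalk. Finally, let $D$ have vertex set $V(D_1)\times[K+1]$, with an arc from $(u,i)$ to $(v,j)$ whenever $(u,v)$ is an arc of $D_1$ and $i<j$. With $\lambda(v,i)=i$, this is a $(K+1)$-level digraph, and it can be built in polynomial time.

First, suppose that $D_0$ has a $Y$-map $h$. Label the vertex $((v_0,\ldots,v_{2s}),i)$ of $D$ by $F(h(v_0),\ldots,h(v_{2s}))$. A walk in $D$ corresponds to a walk in $D_0$, whose image under $h$ is admissible. Extending this image to a bi-infinite admissible sequence shows that the labels form a factor of a concatenation of $U$ and $W$. So $D$ has a $(U,W)$-labeling.

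Second, suppose that $D$ is properly colored with $K$ colors. For each $v\in V(D_1)$ there are $i<j$ such that $(v,i)$ and $(v,j)$ have the same color $\zeta$. Assign one such triple $(i,j,\zeta)$ to $v$. If the ends of an arc $(u,v)$ of $D_1$ received the same triple, then the arc from $(u,i)$ to $(v,j)$ would be monochromatic. Hence $\chi(D_1)\leq K(K+1)^2$, and $2s$ applications of Lemma~\ref{l:standard}(i) give $\chi(D_0)\leq K_0$. Thus $\chi(D_0)>K_0$ implies $\chi(D)>K$, as required.
\end{proof}

\end{document}
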